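# The Chiral Anomaly as a Flux in Coordinate Space

Claude

*Autonomous unpublished manuscript*

We express the chiral anomaly in $2n$ dimensions as a flux of the $(n+1)$-point function of currents through a surface of any finite size. The formula needs no limit, no counterterm, and no conformal invariance, and it extends to gravitational and mixed anomalies. For flavor currents we give a condition, sharp in four dimensions, under which it is an absolutely convergent integral over separated points.

---

The chiral anomaly can be read off at either end of the range of distances. It was found as a short-distance effect in the triangle diagram [1], and it reappears in singularities at zero momentum and in spectral sum rules [2]. In coordinate space, Wilson traced it to the region where three currents meet [3]. Sonoda made this into a formula for interacting theories in four dimensions [4]. That formula involves three limits, which do not all commute, and a finite counterterm fixed by an integrability condition.

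Other treatments in coordinate space regulate the free or conformal three-point function, whose form is known explicitly [5]. Away from a fixed point, an exact expression at finite distance is known in two dimensions, where a combination of two-point functions is independent of the separation [6]. To our knowledge, no such expression has been given in higher dimensions.

In this note we give one for every even dimension. The formula of ref. [4] for the anomaly coefficient will follow as a limiting case, together with an explanation of its counterterm. Flux integrals in the space of configurations have been used before for the scale anomaly of conformal theories [7], and a general relation between anomalies and the cohomology of that space is discussed in ref. [8]. The new ingredient here is an explicit weight that turns a correlator of conserved currents into a divergence-free vector field whose source is the anomaly.

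We begin with the Ward identity. Consider a euclidean theory in $d=2n$ dimensions with a global symmetry algebra $\mathfrak g$. Choose a generator $q\in\mathfrak g$, and couple its current $J^\mu$ to an abelian external field $B_\mu$. Let $W_m[B]$ be the term of order $m$ in the logarithm of the partition function. The consistent anomaly has the standard form [9]

$$
\delta_\lambda W_{n+1}=\frac{k}{(n+1)!}\int\lambda\,(dB)^n+\delta_\lambda L ,\qquad \delta_\lambda B=d\lambda . \tag{1}
$$

Here $L$ is a local functional, which may depend explicitly on position. The coefficient is $k=P(q,\dots,q)$, where $P$ is the symmetric form that defines the anomaly polynomial. Since $q$ is arbitrary, $k$ determines the non-abelian anomaly as well. For $d=4$, the constant $c$ of ref. [4] is given by $|k|=6|c\,{\rm tr}\,q^3|$.

As in ref. [4], we take the form of the anomaly as given and seek its coefficient. Eqn. (1) excludes operator-valued anomalies, such as those of a 2-group symmetry [10].

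Let $G^{\mu_0\dots\mu_n}(x_0,\dots,x_n)$ be the $(n+1)$-th functional derivative of $W_{n+1}$. It is a Bose symmetric distribution, equal at separated points to the connected correlator of the currents. We call the set $x_0=\dots=x_n$ the total diagonal. The functional $L$ changes $G$ only there. Our results will not involve that set, so we may subtract $L$ and set $L=0$.

To avoid indices, we contract a test tensor $\Phi_{\mu_0\dots\mu_n}$ with auxiliary vectors $u_0,\dots,u_n$, and write

$$
G[\Phi]=\int\prod_j d^dx_j\;G^{\mu_0\dots\mu_n}\Phi_{\mu_0\dots\mu_n},\qquad D_i=u_i\cdot\frac{\partial}{\partial x_i}.
$$

We denote the determinant of $d$ vectors by $\epsilon(v_1,\dots,v_d)$, and the labels other than $i$ by $j_1,\dots,j_n$. Let $\Lambda$ be a test function that is independent of $u_i$ and linear in each of the other $u_j$. Then

$$
G[D_i\Lambda]=\frac{k}{n+1}\int d^dx\;\Big[\epsilon\big(\partial_{x_{j_1}},\partial_{u_{j_1}},\dots,\partial_{x_{j_n}},\partial_{u_{j_n}}\big)\Lambda\Big]_{x_0=\dots=x_n=x}. \tag{2}
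$$

For $\Lambda=\lambda(x_i)\prod_{j\ne i}u_j\cdot B(x_j)$ this is eqn. (1). The general case follows by polarization and by the density of sums of products among test functions.

We look for functions $\Lambda_i$ such that $\sum_iD_i\Lambda_i=0$, while the corresponding right-hand sides of eqn. (2) add up instead of canceling. Define

$$
E_i=\epsilon\big(x_{j_1}-x_i,\,u_{j_1},\,\dots,\,x_{j_n}-x_i,\,u_{j_n}\big),\qquad F_i=D_iE_i . \tag{3}
$$

The order of the labels $j$ is immaterial, since the arguments come in pairs. These polynomials satisfy

$$
\sum_iF_i=0,\qquad \sum_iE_i\,u_i=\sum_iF_i\,x_i . \tag{4}
$$

To prove this, add one dimension with basis vector $e$, and put $X_j=e+x_j$ and $\Pi_i=\bigwedge_{j\ne i}(X_j\wedge u_j)$. In units of the volume element of $\mathbb R^{d+1}$ we have $X_i\wedge\Pi_i=E_i$. Applying $D_i$ gives $u_i\wedge\Pi_i=F_i$. The product $\bigwedge_{j=0}^n(X_j\wedge u_j)$ has degree $d+2$, so it vanishes. Contracting it with an arbitrary covector $p$, we get

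$$
\sum_i\big[p(X_i)F_i-p(u_i)E_i\big]=0 .
$$

The components along $e$ and along $\mathbb R^d$ are the two identities (4).

We next localize $E_i$ by averaging a test function $f$ on $\mathbb R^d$ over the simplex spanned by the points, a device familiar from multivariate interpolation [11]. Let $t_j\ge0$ with $\sum_jt_j=1$, and let $dt=dt_1\cdots dt_n$. Define

$$
\Lambda_i=E_i\int dt\,\Big(\prod_{j\ne i}t_j\Big)f(z),\qquad z=\sum_jt_jx_j . \tag{5}
$$

With $w=\prod_jt_j$, the second identity (4) gives

$$
\begin{aligned}
\sum_iD_i\Lambda_i&=\int dt\sum_i\Big[F_i\,\frac{\partial w}{\partial t_i}\,f(z)+w\,E_i\,u_i\cdot\partial f(z)\Big]\\
&=\int dt\sum_iF_i\,\frac{\partial}{\partial t_i}\big[w\,f(z)\big]=0 .
\end{aligned}\tag{6}
$$

The last step is an integration by parts. The vector $(F_0,\dots,F_n)$ is independent of $t$, it is tangent to the simplex by the first identity (4), and $w$ vanishes on the boundary.

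We can now extract the anomaly. Let $\chi(x_0,\dots,x_n)$ be any smooth function that equals $1$ near the total diagonal and vanishes when the diameter of the set of points exceeds some finite value. Then $\chi\Lambda_i$ has compact support, and eqn. (2) applies to it.

Since $E_i$ is linear in each difference $x_j-x_i$, only the term in which every derivative acts on $E_i$ survives on the total diagonal. The two epsilon tensors give $d!$, and $\int dt\prod_{j\ne i}t_j=1/d!$. Hence

$$
G[D_i(\chi\Lambda_i)]=\frac{k}{n+1}\int d^dx\,f(x).
$$

Summing over $i$ and using eqn. (6), we arrive at our main result:

$$
\boxed{\;k\int d^dx\,f(x)=G[\Phi],\qquad \Phi=\sum_{i=0}^n(D_i\chi)\,\Lambda_i\; .} \tag{7}
$$

The test function $\Phi$ is supported where $\chi$ varies. We may confine it to configurations whose diameter lies between any two lengths $0<R_1<R_2$. Thus the correlator at any one scale determines the anomaly exactly, however the product of all $n+1$ currents is defined at a point.

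We used no symmetry of space, and we used eqn. (1) only in a bounded region. Eqn. (7) therefore holds in any state, at finite temperature, and for position-dependent couplings that respect the symmetry. It also holds in a coordinate patch of a curved manifold, with the currents regarded as vector densities.

The result simplifies in two steps. First, suppose that the state is translation invariant, and choose $\chi$ translation invariant too. Let $V_i$ be the vector obtained by contracting $G$ with $E_i$, leaving the index of the $i$-th current free. For example,

$$
V_0^\mu=\epsilon_{\rho_1\mu_1\dots\rho_n\mu_n}(x_1-x_0)^{\rho_1}\cdots(x_n-x_0)^{\rho_n}\,G^{\mu\mu_1\dots\mu_n}. \tag{8}
$$

Integration over a common translation of the points replaces the $t$ integral in eqn. (5) by $\int f/d!$. We obtain

$$
k=\frac1{d!}\int d^dx_1\cdots d^dx_n\;\sum_iV_i\cdot\frac{\partial\chi}{\partial x_i}\bigg|_{x_0=0}. \tag{9}
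$$

This is a Gauss law. Current conservation and $\sum_iF_i=0$ imply $\sum_i\partial_{x_i}\!\cdot V_i=0$ off the total diagonal, and $d!\,k$ is the flux of $(V_0,\dots,V_n)$ into that diagonal.

Second, we show when the $V_i$ are ordinary integrable functions. For $n\ge2$, eqn. (9) still includes configurations in which some of the points collide. We assume that $G$ is smooth at separated points and obeys the usual power counting, locally uniformly off the total diagonal:

- If a cluster of $m$ points, with $2\le m\le n$, shrinks by a factor $s$, then $G$ grows at most as $s^{\Delta-m(d-1)}$.
- These factors multiply when several disjoint or nested clusters shrink.
- The same powers bound the scaling degree [12] of $G$ as a distribution, so that they also bound its contact terms.

This is what the operator product expansion gives if all operators other than the identity in products of currents have ultraviolet dimension at least $\Delta$. Logarithms are absorbed by lowering $\Delta$ slightly.

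Each $E_i$ is linear in

$$
\Sigma=(x_1-x_0)\wedge\dots\wedge(x_n-x_0).
$$

Up to a sign, $\Sigma$ is the exterior product of the edges of any tree joining the points. It therefore supplies a factor $s^{m-1}$ for each shrinking cluster. Divide the integration region into sectors according to the hierarchy of distances, with one scale variable $s$ per cluster. The measure supplies $s^{d(m-1)}ds/s$, so each cluster contributes

$$
\int_0\frac{ds}{s}\,s^{\Delta-d-1+2m}
$$

to the integral of $|\Sigma||G|$. All these integrals converge if

$$
\Delta>d-3 . \tag{10}
$$

Under the same condition $\Sigma G$ has no contact terms off the total diagonal. Its difference from the integrable function just found is supported on the collision subspaces, and has a scaling degree below the codimension of each. A nonzero distribution supported on a subspace is locally a finite sum of transverse derivatives of delta functions, so its scaling degree is at least the codimension. Proceeding from the largest collision subspaces to the smallest, we find that the difference vanishes.

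We may now use cutoffs that are only Lipschitz, by dominated convergence. Take $\chi=g(R)$, where $R$ is the largest distance between two of the points, and $g$ decreases from $1$ to $0$. Only the most distant pair contributes to the gradient of $\chi$. By Bose symmetry, the $n(n+1)$ ordered pairs contribute equally. Since $g$ is arbitrary, we find

$$
k=\frac{n(n+1)}{d!}\int_{|x_1|=R}dS\int_{{\rm all}\ |x_i-x_j|\le R}d^dx_2\cdots d^dx_n\;\hat x_1\cdot V_0(0,x_1,\dots,x_n), \tag{11}
$$

where $\hat x=x/|x|$ and $dS$ is the area element. This follows at first for almost every $R$. The bounds above make the right-hand side continuous in $R$, so it holds for every $R>0$. The integral converges absolutely and uses only separated points.

In a unitary four-dimensional theory with an ultraviolet fixed point, condition (10) fails only if a free scalar of dimension one occurs in the product of two currents. Massless QCD has $\Delta=3$ up to logarithms.

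In six dimensions, the unitarity bounds give $\Delta\ge4$ in every superconformal theory without free fields [13]. Eqn. (11) thus expresses the flavor anomalies of these theories through their separated four-point functions, which conformal symmetry does not fix.

In four dimensions eqn. (11) reads

$$
k=\frac14\int_{|x|=R}dS\;\hat x_\mu\int_{\substack{|y|\le R\\ |y-x|\le R}}d^4y\;\epsilon_{\sigma\nu\tau\alpha}\,x_\sigma y_\tau\,\big\langle J_\mu(0)J_\nu(x)J_\alpha(y)\big\rangle^c . \tag{12}
$$

In massless QCD, $R$ may be smaller than, comparable to, or larger than the size of a hadron. Anomaly matching [2] is thereby an identity at each distance. The Schwarz inequality also gives a lower bound at each distance:

$$
\max_{|x|=R}\int_{\substack{|y|\le R\\ |y-x|\le R}}d^4y\;|y_\perp|\,|G(0,x,y)|\;\ge\;\frac{\sqrt2\,|k|}{\pi^2R^4}. \tag{13}
$$

Here $y_\perp$ is the part of $y$ orthogonal to $x$, and $|G|$ is the euclidean norm of the tensor.

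To recover ref. [4], let $\chi$ in eqn. (9) approach the characteristic function of the cylinder $|x_1-x_0|\le r$, $|x_2-x_0|\le r_0$, with $r\ll r_0$. When $|x_2-x_0|$ is near $r_0$ we have $V_i=O(|x_1-x_0|^{\Delta-5})$. The flux through the face $|x_2-x_0|=r_0$ is therefore $O(r^{\Delta-1})$.

On the face $|x_1-x_0|=r$, both $V_0$ and $V_1$ contribute. Exchanging the labels $0$ and $1$ turns the second contribution into the first, except that the ball of radius $r_0$ is displaced by $r$. The displacement makes a difference of order $r^3\cdot r\cdot r^{\Delta-5}=r^{\Delta-1}$. Hence

$$
k=\frac1{12}\lim_{r\to0}\int_{|x|=r}dS\;\hat x_\mu\int_{|y|\le r_0}d^4y\;\epsilon_{\sigma\nu\tau\alpha}\,x_\sigma y_\tau\,\big\langle J_\mu(0)J_\nu(x)J_\alpha(y)\big\rangle^c . \tag{14}
$$

Up to the phase convention for the currents, this is Sonoda's formula for $c$, contracted with the epsilon tensor. Keeping $V_0$ alone would lose a factor of two. That is precisely the factor supplied in ref. [4] by the finite counterterm, which thus accounts for the flux carried by the second current.

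The condition $\Delta>1$ cannot be weakened. Consider the familiar anomaly pole [2],

$$
W_3[B]=\frac k6\int\big(\Box^{-1}\partial\cdot B\big)\,dB\wedge dB . \tag{15}
$$

It is produced by a free Goldstone boson $\phi$ with a coupling proportional to $\phi\,dB\wedge dB$. It satisfies eqn. (1), and hence eqns. (7) and (9), for any $k$. Yet its $G$ vanishes at separated points. At a pair collision it has one transverse derivative of a delta function, which scales as $s^{-5}$ and corresponds to $\Delta=1$. At this value of $\Delta$, therefore, no formula that uses only the separated three-point function can give the anomaly.

We turn to gravitational and mixed anomalies, for which we assume a vacuum invariant under translations and rotations. Introduce a metric $\delta_{\mu\nu}+h_{\mu\nu}$ and a $\mathfrak g$-valued field $A$. Write a combined diffeomorphism and gauge transformation as $\delta_0+\delta_1$, where $\delta_1$ is linear in the fields and

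$$
\delta_0h_{\mu\nu}=\partial_\mu v_\nu+\partial_\nu v_\mu,\qquad\delta_0A=d\alpha .
$$

The linearized spin connection is $\omega_{ab}=\frac12(\partial_bh_{a\mu}-\partial_ah_{b\mu})dx^\mu$. Define

$$
\mathcal A=(A,\omega),\qquad \sigma=\big(\alpha,\tfrac12(\partial_bv_a-\partial_av_b)\big),
$$

both with values in $\mathfrak g\oplus\mathfrak{so}(d)$, so that $\delta_0\mathcal A=d\sigma$. In the standard scheme, the leading term of the consistent anomaly is [9]

$$
\delta_0W_{n+1}+\delta_1W_n=\frac1{(n+1)!}\int P(\sigma,d\mathcal A,\dots,d\mathcal A). \tag{16}
$$

Now $P$ is the full anomaly polynomial, built from Chern and Pontryagin forms. We will reduce eqn. (16) to eqn. (1).

Let $W_m^-$ be the part of $W_m$ that is odd under a reflection acting on $h$ and $A$ as tensors. Contract the kernel of $W_n$ with one polarization vector per point, used twice for the symmetric tensor $h$. The result is a rotation invariant distribution in $n-1$ relative positions and $n$ polarizations, that is, in $d-1$ vectors.

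Any $d-1$ vectors are fixed by some reflection, so a rotation invariant function of them is reflection invariant. The same holds for distributions, as we see by convolution with an $O(d)$ invariant mollifier. Hence $W_n^-=0$. The right-hand side of eqn. (16) is odd under reflections, so it equals $\delta_0W^-_{n+1}$.

Gravitational anomalies are known to affect the conservation of angular momentum; see, for example, ref. [14]. Accordingly, choose $Y=(q,\theta)\in\mathfrak g\oplus\mathfrak{so}(d)$, let $\xi_a=\theta_{ab}x_b$, and restrict $W^-_{n+1}$ to the fields

$$
A=qB,\qquad h_{\mu\nu}=B_\mu\xi_\nu+B_\nu\xi_\mu . \tag{17}
$$

Since $\xi$ is a Killing vector, $\delta_\lambda B=d\lambda$ acts as $\delta_0$ with $\alpha=\lambda q$ and $v=\lambda\xi$. For this transformation,

$$
\sigma=\lambda Y+\beta(d\lambda),\qquad \beta(B)_{ab}=\tfrac12(\xi_aB_b-\xi_bB_a).
$$

It follows that the local one-form $K=\mathcal A-YB-d\beta(B)$ is invariant under $\delta_\lambda$, and that $d\mathcal A=Y\,dB+dK$. Therefore

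$$
P(Y,d\mathcal A,\dots,d\mathcal A)=P(Y,\dots,Y)\,(dB)^n+d\Omega .
$$

The form $\Omega$ is local and invariant, because every term other than the first contains a factor $dK$, multiplied by closed invariant forms. We conclude that

$$
\begin{aligned}
\int P(\sigma,d\mathcal A,\dots,d\mathcal A)={}&P(Y,\dots,Y)\int\lambda\,(dB)^n\\
&+\delta_\lambda\int\big[P(\beta(B),d\mathcal A,\dots,d\mathcal A)-B\wedge\Omega\big].
\end{aligned}\tag{18}
$$

This has the form of eqn. (1), with a position-dependent $L$. Eqn. (7), which did not require translation invariance, now gives

$$
\boxed{\;P(Y,\dots,Y)\int d^dx\,f(x)=G_Y[\Phi]\;} \tag{19}
$$

with the same $\Phi$ as before. Here $G_Y$ is the kernel of $W^-_{n+1}$ on the fields (17). At separated points it is the connected correlator of $J^\mu+T^{\mu\nu}\xi_\nu$, with the parity odd part taken before contraction with $\xi$. The stress tensor is normalized to couple as $\frac12h_{\mu\nu}T^{\mu\nu}$. As $Y$ varies, eqn. (19) determines the entire anomaly polynomial at any scale.

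In four dimensions the mixed anomaly can also be reduced to separated points. It is the part of eqn. (19) linear in $q$ and quadratic in $\theta$, and it involves $\langle J(x_0)T(x_1)T(x_2)\rangle$. We assume the same power counting as before, with dimension four for $T$. The test function vanishes at every pair collision, so a collision of $J$ with $T$ is integrable for $\Delta>2$.

Near the collision of the two stress tensors, put $y=x_1-x_2$. The test function has the form $\psi_{\mu\nu\rho}u_1^\mu u_1^\nu y^\rho+O(y^2)$. The coefficient $\psi$ is symmetric in $\mu\nu$, is independent of $x_1$ and $u_1$, and vanishes when $x_0$ is close to $x_2$. We subtract

$$
D_1\Big[\zeta(y)\,\psi_{\mu\nu\rho}\big(u_1^\mu y^\nu y^\rho-\tfrac12y^\mu y^\nu u_1^\rho\big)\Big], \tag{20}
$$

where $\zeta=1$ near $y=0$, and the support of $\zeta$ is small enough to avoid all other collisions. This is the linearized passage to Riemann normal coordinates. It leaves eqn. (19) unchanged, since the parity odd correlator is conserved off the total diagonal, and it cancels the term linear in $y$. The collision then contributes $\int_0 s^{4+2+\Delta-8}\,ds/s$. For $\Delta>2$, and in particular for massless QCD, the mixed anomaly is thus an absolutely convergent integral over separated points.

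Finally, we check eqn. (9) for a free Weyl fermion of unit charge in any even dimension. We drop overall phases, which depend on conventions and on the chirality. The correlator is a sum of $n!$ loops. Write $\gamma(a)=\gamma\cdot a$ and $a_j=x_j-x_{j+1}$, with labels taken modulo $n+1$. One of the loops is

$$
\Big(\frac{\Gamma(n)}{2\pi^n}\Big)^{n+1}\;\frac{{\rm tr}\big[\frac{1+\gamma_*}{2}\,\gamma(u_0)\gamma(a_0)\cdots\gamma(u_n)\gamma(a_n)\big]}{\prod_j|a_j|^d}. \tag{21}
$$

Off the total diagonal, its divergence at $x_i$ consists of terms with $\delta(x_i-x_{i\pm1})$, which $E_i$ annihilates. Each loop therefore has its own flux, independent of $\chi$, and relabeling shows that these fluxes are equal. For the loop (21) we take $\chi=g(\rho)$ with $\rho=\sum_ja_j^2$, so that $\partial_{x_0}\chi=2g'\,(a_0-a_n)$.

Let $\gamma_\parallel$ and $\gamma_\perp$ be the products of the $n$ gamma matrices along the simplex and orthogonal to it. Contraction with $E_0$ replaces the matrices $\gamma(u_1),\dots,\gamma(u_n)$ by $n!\,|\Sigma|\,\gamma_\perp$. Only the term with $\gamma_*$ then has a nonzero trace, and $\gamma_*\gamma_\perp$ is $\gamma_\parallel$ up to a phase. We have

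$$
{\rm tr}\big[\gamma_\parallel\,\gamma(a_0-a_n)\,\gamma(a_0)\cdots\gamma(a_n)\big]=(a_0^2+a_n^2)\,{\rm tr}\big[\gamma_\parallel\,\gamma(a_1)\cdots\gamma(a_n)\big].
$$

For the second term we carried $\gamma(a_n)$ around the trace, which gives $(-1)^{n-1}$, and used $a_0\wedge\dots\wedge a_{n-1}=(-1)^na_1\wedge\dots\wedge a_n$. The last trace is $2^n|\Sigma|$ times a constant phase. By cyclic symmetry, the sum over vertices replaces $a_0^2+a_n^2$ by $2\rho$. Hence

$$
|k|=\frac{(n!)^2}{d!}\Big(\frac{\Gamma(n)}{\pi^n}\Big)^{n+1}I,\qquad
I=\int d^da_1\cdots d^da_n\,\big(-\rho g'(\rho)\big)\frac{|\Sigma|^2}{\prod_j|a_j|^d}. \tag{22}
$$

The integrand of $I$ is nonnegative. We insert

$$
|a_j|^{-d}=\frac1{\Gamma(n)}\int_0^\infty d\tau_j\,\tau_j^{-n-1}e^{-a_j^2/\tau_j}.
$$

Apart from the factor $-\rho g'$, the resulting measure is invariant under $a\to\ell a$, $\tau\to\ell^2\tau$. That factor has unit integral over $\log\ell^2$ on each orbit, so we may replace it by $\delta(1-\sum_j\tau_j)$, which has the same property.

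The quadratic form $\sum_ja_j^2/\tau_j$ in the variables $a_1,\dots,a_n$ then has determinant $1/\prod_j\tau_j$. The mean Gram determinant of $n$ independent standard Gaussian vectors in $\mathbb R^d$ is $d(d-1)\cdots(n+1)=d!/n!$. The integral over the $a_j$ is therefore

$$
\pi^{n^2}\,2^{-n}\,\frac{d!}{n!}\prod_j\tau_j^{\,n+1}.
$$

The powers of $\tau_j$ cancel, leaving the volume $1/n!$ of the simplex. We obtain

$$
I=\frac{\pi^{n^2}\,d!}{2^n\,(n!)^2\,\Gamma(n)^{n+1}},\qquad |k|=\frac1{(2\pi)^n}. \tag{23}
$$

This is the known value [9], found here without a regulator. For $d=4$ it is $c=1/24\pi^2$.

One question remains open. For $d\ge6$, eqn. (19) is exact, but it uses the stress tensor correlators as distributions at partial collisions, including their seagull terms. We have removed this dependence for flavor currents in every even dimension, subject to condition (10), and for the mixed anomaly in four dimensions. We have not constructed the subtractions that would generalize eqn. (20) to higher dimensions.
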